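\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\cN{\mathcal{N}}
\newcommand\one{\mathbf{1}}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Strong solutions with drift in $L_{d+1}$]
{On strong solutions of It\^o equations with supercritical drift in $L_{d+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $dx_t=b(t,x_t)\,dt+dw_t$ in $\bR^d$, $d\ge2$, with $b\in L_{d+1}(\bR^{d+1})$. If $\Div b$ is bounded from below, we prove that the equation has a strong solution, and no other solution, for all starting points outside a set of Hausdorff dimension at most one. For arbitrary $b\in L_{d+1}$ pathwise uniqueness holds from such points up to a positive random time. The dimension cannot be lowered, and for the global result the condition on $\Div b$ cannot be dropped. Mixed norms are allowed. We also construct strong solutions, for almost every starting point, for divergence-free drifts which are merely in $L_2$.
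\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $d\ge2$, and $p,q$ are finite exponents with
\begin{equation}\label{pq}
\frac dp+\frac1q=1,\qquad q\ge2.
\end{equation}
We study the It\^o equation
\begin{equation}\label{sde}
x_t=x+w_t+\int_0^tb(t_0+s,x_s)\,ds,
\end{equation}
where $w_t$ is a $d$-dimensional Wiener process and $b:\bR^{d+1}\to\bR^d$ is a Borel function. Following Krylov, we write $b\in L_{p,q}$ if the norm given by
\begin{align*}
\|b\|^q&=\int_{\bR}\Big(\int_{\bR^d}|b|^p\,dx\Big)^{q/p}dt\quad\text{for }p\ge q,\\
\|b\|^p&=\int_{\bR^d}\Big(\int_{\bR}|b|^q\,dt\Big)^{p/q}dx\quad\text{for }p\le q
\end{align*}
is finite. The model case is $p=q=d+1$. These classes are supercritical: the norm grows when one zooms in parabolically.

Krylov \cite{Kr20} proved that \eqref{sde} has weak solutions if $b\in L_{p,q}$, even with a measurable nondegenerate diffusion coefficient. He posed weak uniqueness as an open problem, already for additive noise. In \cite{Kr21} he obtained Harnack and H\"older estimates for these processes under an additional Morrey bound, which restores scale invariance.

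Our aim is to answer the uniqueness question with no such bound. Suppose that $b\in L_{p,q}$ and, in the sense of distributions,
\begin{equation}\label{div}
\Div b\ge-c(t),\qquad 0\le c\in L_{1,\loc}(\bR).
\end{equation}
The main result, Theorem \ref{main}, says that \emph{for every $t_0$ and almost every $x$ equation \eqref{sde} has a strong solution, and every solution coincides with it}. For $b\in L_{d+1}$ the exceptional points $(t_0,x)$ form a set of parabolic Hausdorff dimension at most one. Nothing is assumed about the competing solution, and $b$ need not be small or have any derivatives.

The proof is built around the energy $\int_0^t|b(t_0+s,x_s)|^2ds$ of a solution. In Section \ref{sec2} we show that two solutions cannot separate while their energies are finite. Here only $b\in L_{2,\loc}$ and a condition at the starting point are needed. The equation behind Zvonkin's change of variables need not have a Lipschitz solution for such $b$. We therefore solve a truncated, nonlinear equation and show that the paths are unlikely to notice the truncation.

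Section \ref{sec3} deals with arbitrary $b\in L_{p,q}$. We prove that the energy of a solution cannot jump to infinity. For this we compare the solution with a process which receives the same drift with a short delay, and we bound the energy of that process in terms of its own path. This yields pathwise uniqueness up to a positive time.

In Section \ref{sec4} we use \eqref{div} to exclude a continuous blow-up of the energy, which completes the proof of the main result. We also obtain strong solutions for $b\in L_2(\bR^{d+1})$ satisfying \eqref{div}, unique among those of finite energy (Theorem \ref{L2}).

Section \ref{sec5} shows that the dimension one is attained, and that without \eqref{div} weak uniqueness can fail for every $x$. The known results used in the proofs are stated in Section \ref{app}.

The two restrictions in \eqref{pq} match known counterexamples, which we mention only for comparison. If $d/p+1/q>1$, L\"u and R\"ockner \cite{LR} construct a divergence-free $b\in L_q(dt;L_p(dx))$ for which weak uniqueness fails on a set of $x$ of positive measure. Thus $d+1$ is the exact threshold when $p=q$. On the two-dimensional torus, Moerschell and Sorella \cite{MS} show that bounded solutions of the advection-diffusion equation can be nonunique for divergence-free $b\in L_q(dt;L_\infty(dx))$ with $q<2$.

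Strong solvability is classical for bounded $b$ \cite{Zv,Ve} and for $d/p+2/q<1$ \cite{KR}. For critical Lebesgue and Morrey classes see \cite{Kr26,LZ} and the references there. In supercritical classes with a condition on the divergence, weak existence is proved in \cite{ZZ}. Uniqueness in law is known there within restricted classes of solutions, such as those with bounded densities or energy solutions; see \cite{Fi,LL,GP}. The pathwise results in this range that we know of use weak derivatives of $b$, as in \cite{CJ} or in Galeati's theorem \cite{Ga} on Leray solutions of the Navier--Stokes equations. For drifts of negative regularity pathwise uniqueness can fail even when weak uniqueness holds \cite{HR}. As far as we know, both the pathwise uniqueness in Theorem \ref{L2} and the unconditional uniqueness in law in Theorem \ref{main} are new.

We borrow the change of variables from \cite{Zv}, the use of Girsanov's theorem for convex combinations of two solutions from \cite{FF}, and the time reversal argument from \cite{LyZ,FPS}. The examples are variants of the supercritical splitting mechanism in \cite{GG}.

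We finish with some notation. For $z=(t,x)$ set
$$
\varrho(z)=|t|^{1/2}+|x|,\qquad Q_R(z)=\{z':\varrho(z'-z)<R\}.
$$
Parabolic Hausdorff dimension is taken in the metric $\varrho(z-z')$. By $B_R$ we denote the ball of radius $R$ about $0$ in $\bR^d$, and by $\Gamma_t$ the density of $w_t$. The symbol $D$ stands for derivatives in $x$. Matrices carry the Hilbert--Schmidt norm, and $N$ denotes various constants.

A \emph{solution} of \eqref{sde} is a continuous adapted process on some filtered probability space satisfying the usual conditions, where $w_t$ is a Wiener process relative to the filtration $\cF_t$. It is only required that the integral in \eqref{sde} converge absolutely and that \eqref{sde} hold almost surely. A solution is \emph{strong} if it is adapted to the completed filtration of $w$. In the proofs we take $t_0=0$.

\section{Uniqueness while the energy is finite}\label{sec2}

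In this section we assume only that $b\in L_{2,\loc}(\bR^{d+1})$. For a solution $x_t$ put
$$
A_t=\int_0^t|b(t_0+s,x_s)|^2ds,\qquad \tau_k=\inf\{t:A_t\ge k\},\qquad \zeta=\inf\{t:A_t=\infty\}.
$$
The energy $A_t$ is left continuous, so that $A_{\tau_k}\le k$. Also $\tau_k\uparrow\zeta$. We say that the solution has \emph{finite energy} if $\zeta=\infty$ a.s.

\begin{theorem}\label{path}
Let $z_0=(t_0,x)$ and suppose that, for some $\varepsilon>0$,
\begin{equation}\label{start}
\int_{Q_1(z_0)}|b(z)|^2\varrho^{-d-\varepsilon}(z-z_0)\,dz<\infty.
\end{equation}
Let $x'_t,x''_t$ be solutions of \eqref{sde} with the same filtration and Wiener process, and let $\zeta',\zeta''$ be the corresponding times. Then a.s. $x'_t=x''_t$ for all $t<\zeta'\wedge\zeta''$.
\end{theorem}

We prove this after a lemma. We may assume that $z_0=0$ and $\varepsilon\le1$. Fix $T>0$, and for $\lambda>0$ set
$$
\|g\|_*^2=\int_0^T\!\!\int_{\bR^d}|g|^2\varrho^{-d-\varepsilon}dxdt,\qquad
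R_\lambda g(t,x)=\int_t^Te^{-\lambda(s-t)}Eg(s,x+w_{s-t})\,ds.
$$
The function $u=R_\lambda g$ solves $\partial_tu+\frac12\Delta u=\lambda u-g$ with $u(T,\cdot)=0$. Since $|D\Gamma_t|$ has integral $Nt^{-1/2}$,
\begin{equation}\label{bdd}
|DR_\lambda g|\le N(d)\lambda^{-1/2}\sup|g|.
\end{equation}
For $0<t\le T$ we also have
$$
(1+|x|^2t^{-1-\varepsilon/2})\Gamma_t(x)\le N\varrho^{-d-\varepsilon}(t,x).
$$
Hence, for any Borel $g$,
\begin{equation}\label{gauss}
E\int_0^T|g(t,w_t)|^2(1+|w_t|^2t^{-1-\varepsilon/2})\,dt\le N\|g\|_*^2.
\end{equation}

\begin{lemma}\label{res}
Let $g\in C_0^\infty((0,T)\times\bR^d)$ and $u=R_\lambda g$. Then, with $N=N(d,T,\varepsilon)$,
$$
E\sup_{t\le T}|Du(t,w_t)|^2\le N\|g\|_*^2,\qquad
E\int_0^T|D^2u(t,w_t)|^2dt\le N(1+\lambda)^2\|g\|_*^2.
$$
\end{lemma}

\begin{proof}
Put $J_t=\int_0^tDg(s,w_s)\,ds$ and $J^*=\sup_{t\le T}|J_t|$, and represent $J_t$ by Lemma \ref{rev}. The two stochastic integrals there are estimated by Doob's inequality and \eqref{gauss}. For the remaining term,
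$$
\Big(\int_0^T|g(s,w_s)|\frac{|w_s|}s\,ds\Big)^2
\le\int_0^Ts^{\varepsilon/2-1}ds\int_0^T|g(s,w_s)|^2|w_s|^2s^{-1-\varepsilon/2}ds.
$$
Thus $E(J^*)^2\le N\|g\|_*^2$. Next,
$$
Du(t,w_t)=E\Big(\int_t^Te^{-\lambda(s-t)}dJ_s\Bigm|\cF_t\Big).
$$
Integration by parts bounds the inner integral by $2J^*$, so Doob's inequality gives the first estimate. The second follows from the first and It\^o's formula:
$$
\int_0^TD^2u(t,w_t)\,dw_t=J_T-Du(0,0)-\lambda\int_0^TDu(t,w_t)\,dt.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
Fix $k,R>0$. Let $\tau$ be the minimum of $T$, $\tau'_k$, $\tau''_k$, and the exit times of $x'_t$ and $x''_t$ from $B_R$. It suffices to show that the solutions agree on $[0,\tau]$. We may therefore replace $b$ with zero outside $(0,T)\times B_R$. Then $b\in L_2$ and $\|b\|_*<\infty$. Fix also $n,\lambda>0$.

\emph{Step 1. The truncated equation.} Let $\pi$ be the projection of the space of $d\times d$ matrices onto the ball $\{|M|\le1/2\}$. We claim that there is an $\bR^d$-valued $g$ such that
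\begin{equation}\label{fix}
|g|\le2|b|,\qquad g=b+\pi(Du)b\quad\text{a.e., where }u=R_\lambda g.
\end{equation}
The set $\mathcal K=\{g\in L_2:|g|\le2|b|\}$ is convex and weakly compact. The map $\Phi(g)=b+\pi(DR_\lambda g)b$ sends it into itself. The operator $R_\lambda$ is bounded from $L_2$ to $W^{1,2}_2((0,T)\times\bR^d)$, so $DR_\lambda$ is compact as an operator into $L_2((0,T)\times B_R)$. By dominated convergence, $\Phi$ turns weakly convergent sequences in $\mathcal K$ into strongly convergent ones. Schauder's fixed point theorem now gives \eqref{fix}.

Choose $g_m',g_m''\in C_0^\infty((0,T)\times B_R)$ with $|g'_m|\le2n$ and
$$
g_m'\to g\one_{|b|\le n},\qquad g''_m\to g\one_{|b|>n}
$$
in the norm $\|\cdot\|_*$, and hence in $L_2$. Put $g_m=g_m'+g_m''$ and $u_m=R_\lambda g_m$.

\emph{Step 2. Limits along the paths.} For $\theta\in[0,1]$ set
$$
y^\theta_t=w_t+\int_0^{t\wedge\tau}\big(\theta b(s,x'_s)+(1-\theta)b(s,x''_s)\big)\,ds.
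$$
For $t\le\tau$ this equals $\theta x'_t+(1-\theta)x''_t$. The square of the drift of $y^\theta$ has integral at most $k$, so Lemma \ref{gir} applies. Define
$$
U^m_t=\int_0^1Du_m(t,y_t^\theta)\,d\theta,\qquad K^m_t=\int_0^1D^2u_m(t,y^\theta_t)\,d\theta.
$$
By Lemmas \ref{gir} and \ref{res} and Minkowski's inequality,
$$
E\sup_{t\le T}|U^m_t-U^l_t|+E\Big(\int_0^T|K^m_t-K^l_t|^2dt\Big)^{1/2}\le N(1+\lambda)\|g_m-g_l\|_*.
$$
Hence, in probability, $U^m\to U$ uniformly on $[0,T]$ and $K^m\to K$ in $L_2(0,T)$. In the same way, for $i=0,1$, the processes $Du_m(t,y_t^i)$ converge uniformly to continuous adapted processes $V^i_t$. By \eqref{gauss}, also $g_m(t,y^i_t)\to g(t,y_t^i)$ in $L_2(0,T)$ in probability.

For $t>0$ the law of $y^i_t$ is absolutely continuous, and $Du_m\to Du$ in $L_2$. It follows that $V^i_t=Du(t,y^i_t)$ for almost all $(\omega,t)$.

Finally, apply \eqref{bdd} to $g'_m$ and Lemmas \ref{gir} and \ref{res} to $g''_m$. This gives
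\begin{equation}\label{small}
E\sup_{t\le T}\big(|U_t|+|V^0_t|+|V^1_t|\big)\le N\big(n\lambda^{-1/2}+\|b\one_{|b|>n}\|_*\big),
\end{equation}
where $N$ does not depend on $n$ or $\lambda$.

\emph{Step 3. Comparison.} Put $\eta_t=x'_t-x''_t$. For $t\le\tau$,
$$
u_m(t,x'_t)-u_m(t,x''_t)=U^m_t\eta_t,\qquad Du_m(t,x'_t)-Du_m(t,x''_t)=K^m_t\eta_t.
$$
Apply It\^o's formula to $x'_t+u_m(t,x'_t)$ and to $x''_t+u_m(t,x''_t)$, subtract, and let $m\to\infty$. In view of \eqref{fix}, on $[0,\tau]$ the process $\xi_t=\eta_t+U_t\eta_t$ satisfies $\xi_0=0$ and
\begin{align*}
d\xi_t={}&(K_t\eta_t)\,dw_t+\lambda U_t\eta_t\,dt\\
&+\big[(V^1_t-\pi(V^1_t))b(t,x'_t)-(V^0_t-\pi(V^0_t))b(t,x''_t)\big]dt.
\end{align*}
Let $\sigma$ be the minimum of $\tau$ and the first time at which $|U_t|+|V^0_t|+|V^1_t|\ge1/2$. Before $\sigma$ the expression in brackets vanishes and $|\eta_t|\le2|\xi_t|$. Therefore
$$
|\xi_{t\wedge\sigma}|^2\exp\Big(-\int_0^{t\wedge\sigma}(4|K_s|^2+2\lambda)\,ds\Big)
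$$
is a nonnegative local supermartingale starting at zero. Hence it vanishes, and $\eta=0$ on $[0,\sigma]$.

By \eqref{small}, we can make $P(\sigma<\tau)$ as small as we like by choosing first $n$ and then $\lambda$ large. Thus $\eta=0$ on $[0,\tau]$ a.s.
\end{proof}

The law of a solution before $\zeta$ is given by Girsanov's formula, provided that one pathology is excluded.

\begin{definition}
The energy of a solution \emph{does not jump} if $A_\zeta=\infty$ a.s. on $\{\zeta<\infty\}$. In that case $A_t$ is continuous with values in $[0,\infty]$, and $\zeta>0$.
\end{definition}

Suppose that $\int_0^T|b(t_0+t,x+w_t)|^2dt<\infty$ a.s. for all $T$. This holds under \eqref{start}, by \eqref{gauss}. By Fubini's theorem it also holds, for every $t_0$, for almost all $x$. Then we can define
$$
\cE_T=\exp\Big(\int_0^Tb(t_0+t,x+w_t)\,dw_t-\frac12\int_0^T|b(t_0+t,x+w_t)|^2dt\Big).
$$

\begin{lemma}\label{law}
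In this situation let $x_t$ be a solution whose energy does not jump. Then, for every Borel $F\ge0$ on $C([0,T],\bR^d)$,
\begin{equation}\label{girs}
EF(x_\cdot)\one_{\zeta>T}=EF(x+w_\cdot)\cE_T.
\end{equation}
\end{lemma}

\begin{proof}
Let $y_t=x+w_t+\int_0^{t\wedge\tau_k}b(s,x_s)\,ds$. By Girsanov's theorem, $y_t-x$ is a Wiener process on $[0,T]$ under an equivalent measure $\tilde P$. Since $A_{\tau_k}=k$ whenever $\tau_k<\infty$,
$$
\{A_T<k\}=\Big\{\int_0^T|b(t,y_t)|^2dt<k\Big\}.
$$
On this event $y_\cdot=x_\cdot$, and $dP/d\tilde P$ is the functional $\cE_T$ evaluated on the path $y$. It remains to let $k\to\infty$.
\end{proof}

\section{The case of drift in $L_{p,q}$}\label{sec3}

Here we assume that $b\in L_{p,q}$ and impose nothing on $\Div b$. Since $p>2$ and $q\ge2$, we have $b\in L_{2,\loc}$.

\begin{definition}
A point $z_0$ is \emph{regular} if, for some $\varepsilon>0$,
$$
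\|b\,\varrho^{-1/q-\varepsilon}(\cdot-z_0)\|<\infty.
$$
The set of all other points is denoted by $S$.
\end{definition}

The key result of the section is the following.

\begin{theorem}\label{jump}
{\rm(i)} If $(t_0,x)$ is regular, then for every solution of \eqref{sde} the energy does not jump.

{\rm(ii)} For every $t_0$ the same is true for all $x$ outside a set of Lebesgue measure zero, which depends only on $b$ and $t_0$.
\end{theorem}

The proof needs two lemmas. We first note that, for disjoint Borel sets $G_i\subset\bR^{d+1}$,
\begin{equation}\label{conc}
\sum_i\|f\one_{G_i}\|^s\le\|f\|^s,\qquad s=\max(p,q).
\end{equation}
This is the reverse Minkowski inequality for the exponent $\min(p,q)/s\le1$. If the $G_i$ are time slabs, then \eqref{conc} also holds with $s=q$: for $p\ge q$ this is immediate from the definition of the norm.

For $r\in(0,1]$ put $t_m=mr^2$ and let $\chi_m$ be the indicator of $[t_m,t_{m+1})\times\bR^d$. For $f\ge0$ define
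$$
H_m(y)=r^{-2/q}\big\|f\chi_me^{-|\cdot-y|/r}\big\|^2,\qquad
\cN_r(f,x)=\sum_{0\le t_m<T}EH_m(x+w_{t_m}),
$$
where the dot in the exponent stands for the space variable. Clearly,
\begin{equation}\label{slow}
H_m(y)\le e^{2|y-y'|/r}H_m(y').
\end{equation}
Below, $r\to0$ along the sequence $1/j$.

\begin{lemma}\label{tail}
Let $f_n=|b|\one_{|b|>n}$ and $T>0$. Then
\begin{equation}\label{R}
\lim_{n\to\infty}\liminf_{r\to0}\cN_r(f_n,x)=0
\end{equation}
for almost every $x$, and for every $x$ such that $(0,x)$ is regular.
\end{lemma}

\begin{proof}
By Minkowski's inequality if $p\ge q$, and by Fubini's theorem if $p\le q$,
$$
\int_{\bR^d}\big\|f\chi_me^{-|\cdot-y|/r}\big\|^pdy\le Nr^d\|f\chi_m\|^p.
$$
Let $\bar p,\bar q$ be the exponents conjugate to $p/2$ and $q/2$. By \eqref{pq}, $2d/p-2/q=2/\bar q$. Apply H\"older's inequality in $y$ and then in $m$, and use \eqref{conc} for slabs. For any functions $\phi_m\ge0$ we obtain
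\begin{equation}\label{sum}
\sum_m\int_{\bR^d}\phi_mH_m\,dy\le N\|f\|^2\Big(\sum_mr^2\|\phi_m\|_{L_{\bar p}}^{\bar q}\Big)^{1/\bar q}.
\end{equation}
If $q=2$, the last factor is read as $\sup_m\|\phi_m\|_{L_{\bar p}}$.

Take $\phi_m(y)=P(y-w_{t_m}\in B_R)$ for $t_m<T$. Then \eqref{sum} gives
$$
\int_{B_R}\cN_r(f_n,x)\,dx\le N(d,p,R,T)\|f_n\|^2.
$$
The right side tends to zero, and $\cN_r(f_n,x)$ decreases in $n$. By Fatou's lemma, \eqref{R} holds almost everywhere.

Now let $(0,x)$ be regular, say $x=0$. Put $\theta=1/q+\varepsilon$ and $\tilde f=f\varrho^{-\theta}$. For $t_m\le t<t_{m+1}$,
$$
\varrho(t,y')\le\big(|y|+t_{m+1}^{1/2}\big)\big(1+|y'-y|/r\big).
$$
Hence $H_m(y)\le N(|y|+t_{m+1}^{1/2})^{2\theta}\tilde H_m(y)$, where $\tilde H_m$ is built from $\tilde f$ and the weight $e^{-|\cdot-y|/(2r)}$. Estimate \eqref{sum} holds for $\tilde H_m$ and $\tilde f$ as well.

The term with $m=0$ in $\cN_r(f,0)$ is at most $Nr^{2\varepsilon}\|\tilde f\|^2$. For $m\ge1$ use
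$$
\phi_m(y)=\Gamma_{t_m}(y)\big(|y|+t_{m+1}^{1/2}\big)^{2\theta},\qquad
\|\phi_m\|_{L_{\bar p}}\le Nt_m^{\theta-d/p}=Nt_m^{\varepsilon-1/\bar q}.
$$
Since $\varepsilon>0$, the last factor in \eqref{sum} is bounded uniformly in $r$. Thus $\cN_r(f_n,0)\le N\|f_n\varrho^{-\theta}\|^2$, and this tends to zero by dominated convergence.
\end{proof}

Take any solution $x_t$ and define the stopping times
$$
\gamma_m=t_{m+1}\wedge\inf\Big\{t\ge t_m:\int_{t_m}^t|b(s,x_s)|\,ds\ge r\Big\}.
$$

\begin{lemma}\label{mom}
For Borel $f\ge0$ set $J_m=r^{-1}\int_{t_m}^{\gamma_m}f(t,x_t)\,dt$. Then
$$
E(J_m^2\mid\cF_{t_m})\le N(d,p)H_m(x_{t_m}).
$$
\end{lemma}

\begin{proof}
Let $h=f\chi_me^{-|\cdot-x_{t_m}|/r}$. By the conditional version of Theorem \ref{kry}, for every $t\ge t_m$,
$$
E\Big(\int_{t\wedge\gamma_m}^{\gamma_m}h(s,x_s)\,ds\Bigm|\cF_t\Big)\le Nr^{d/p}\|h\|.
$$
Writing a fourth power as an iterated integral, we deduce that
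$$
E\Big[\Big(\int_{t_m}^{\gamma_m}h(s,x_s)\,ds\Big)^4\Bigm|\cF_{t_m}\Big]\le4!\,\big(Nr^{d/p}\|h\|\big)^4.
$$
Let $w^*$ be the maximum of $|w_t-w_{t_m}|$ over $[t_m,t_{m+1}]$. Then $|x_t-x_{t_m}|\le r+w^*$ on $[t_m,\gamma_m]$, so that
$$
rJ_m\le e^{1+w^*/r}\int_{t_m}^{\gamma_m}h(s,x_s)\,ds.
$$
The variable $w^*$ is independent of $\cF_{t_m}$, and $Ee^{4w^*/r}=N(d)$. By the Cauchy--Schwarz inequality,
$$
r^2E(J_m^2\mid\cF_{t_m})\le Nr^{2d/p}\|h\|^2=Nr^2H_m(x_{t_m}).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{jump}]
By Lemma \ref{tail} we may assume that \eqref{R} holds for all integers $T$. Fix integers $T,k\ge2$. We have to show that the event
$$
\Lambda=\{\zeta<T-1,\ A_\zeta<k-1\}
$$
has probability zero. Take $n\ge1$ and $r\le1/(4n)$, and let $H_m$ and $J_m$ correspond to $f=f_n$. Put
$$
\beta_m=\int_{t_m}^{\gamma_m}b(t,x_t)\,dt,\qquad
I_m=\frac1r\int_{t_m}^{\gamma_m}|b(t,x_t)|\,dt,\qquad
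V_m=\sum_{l<m}I_l^2.
$$
Then $|\beta_m|\le rI_m\le r$ and $I_m\le nr+J_m$. Let $\nu$ be the least $m\ge1$ for which
$$
t_m\ge T,\quad\text{or}\quad V_m\ge k,\quad\text{or}\quad I_{m-1}=1.
$$
Note that $\{m<\nu\}\in\cF_{t_m}$.

\emph{Step 1. The delayed process.} Set $v_t=r^{-2}\beta_{m-1}$ for $t\in[t_m,t_{m+1})$ with $1\le m<\nu$, and $v_t=0$ otherwise. This process is adapted, and $\int_0^\infty|v_t|^2dt\le V_{\nu-1}<k$. Let
$$
y_t=x+w_t+\int_0^tv_s\,ds.
$$
If $1\le m<\nu$, then $\gamma_l=t_{l+1}$ for all $l<m$, and so $x_{t_m}-y_{t_m}=\beta_{m-1}$. Thus $|x_{t_m}-y_{t_m}|\le r$ for all $m<\nu$. By Lemma \ref{mom} and \eqref{slow}, on $\{m<\nu\}$,
$$
E(J_m^2\mid\cF_{t_m})\le\xi_m:=N_1H_m(y_{t_m}),\qquad N_1=N_1(d,p).
$$
Consequently, for any $\kappa>0$,
$$
E\sum_{m<\nu}J_m^2\one_{\xi_0+\dots+\xi_m\le\kappa}\le\kappa.
$$
The sum of the $\xi_m$ is a functional of the path $y$, and Lemma \ref{gir} applies to $y$. Hence the event $G_r=\{\sum_{m<\nu}J_m^2<1/8\}$ satisfies
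\begin{equation}\label{Gr}
1-P(G_r)\le8\kappa+P\Big(\sum_{t_m<T}\xi_m>\kappa\Big)
\le8\kappa+e^{k/2}\Big(\frac{N_1\cN_r(f_n,x)}\kappa\Big)^{1/2}.
\end{equation}

\emph{Step 2. On $\Lambda\cap G_r$ we have $t_\nu>\zeta+\delta$, where $\delta=1/(8n^2)$.} Observe that $r^2\le\delta/2$. On $G_r$,
$$
I_m\le1/4+8^{-1/2}<1\quad\text{for all }m<\nu.
$$
Suppose that $t_\nu\le\zeta+\delta$. Then $t_\nu<T$, so necessarily $V_\nu\ge k$.

By the Cauchy--Schwarz inequality, the terms of $V_\nu$ with $t_{l+1}\le\zeta$ add up to at most $A_\zeta<k-1$. There are at most $\delta/r^2+1$ other terms, and $I_l^2\le2n^2r^2+2J_l^2$. Their sum is at most
$$
2n^2(\delta+r^2)+1/4\le5/8.
$$
Thus $V_\nu<k$, which is a contradiction.

\emph{Step 3. Passing to the limit.} Let $\varphi(t)=|b(t,x_t)|$, and let $\varphi_r$ be equal on each $[t_m,t_{m+1})$ to the average of $\varphi$ over that interval. On $\Lambda\cap G_r$ take the largest $m$ with $t_m\le\zeta+\delta$. By Step 2, $m<\nu$, so that
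$$
\int_0^{\zeta+\delta/2}\varphi_r^2\,dt\le\int_0^{t_m}\varphi_r^2\,dt=V_m<k.
$$
On the other hand, $\varphi$ is locally integrable, so $\varphi_r\to\varphi$ in $L_{1,\loc}$. By Fatou's lemma, on $\Lambda$ the first integral tends to $A_{\zeta+\delta/2}=\infty$ as $r\to0$. Therefore $P(\Lambda\cap G_r)\to0$, and \eqref{Gr} yields
$$
P(\Lambda)\le8\kappa+e^{k/2}\Big(\frac{N_1}\kappa\liminf_{r\to0}\cN_r(f_n,x)\Big)^{1/2}.
$$
Let $n\to\infty$, using \eqref{R}, and then let $\kappa\to0$.
\end{proof}

Combining this with Section \ref{sec2}, we obtain local uniqueness for all drifts in $L_{p,q}$.

\begin{theorem}\label{local}
The parabolic Hausdorff dimension of $S$ is at most $\max(1,p/q)$. If $(t_0,x)\notin S$, then every solution of \eqref{sde} satisfies $\zeta>0$ a.s. and \eqref{girs}. Moreover, any two solutions with the same filtration and Wiener process have the same $\zeta$ and coincide on $[0,\zeta)$.
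\end{theorem}

\begin{proof}
Fix $\varepsilon>0$. If $\|b\one_{Q_R(z)}\|\le R^{1/q+\varepsilon}$ for all small $R$, then summing over dyadic shells shows that $z$ is regular. So every $z\in S$ is the center of arbitrarily small balls for which the opposite inequality holds. By Vitali's lemma there is a disjoint family $Q_{R_i}(z_i)$ of such balls, with radii as small as we please, such that the balls $Q_{5R_i}(z_i)$ cover $S$. By \eqref{conc},
$$
\sum_iR_i^{s/q+s\varepsilon}\le\|b\|^s.
$$
Since $\varepsilon$ is arbitrary, $\dim S\le s/q=\max(1,p/q)$.

If $z_0$ is regular, H\"older's inequality gives
$$
\int_{Q_R(z_0)}|b|^2dz\le NR^{d-2/q}\|b\one_{Q_R(z_0)}\|^2\le NR^{d+2\varepsilon},
$$
with $\varepsilon$ from the definition of regularity. This implies \eqref{start}. Hence $\zeta>0$ and \eqref{girs} follow from Theorem \ref{jump} and Lemma \ref{law}. By Theorem \ref{path}, two solutions coincide before $\zeta'\wedge\zeta''$. If this time is finite, one of the energies is infinite at it. Then so is the other, and $\zeta'=\zeta''$.
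\end{proof}

\section{The case of divergence bounded from below}\label{sec4}

In this section we impose the following.

\begin{assumption}\label{ass}
The drift $b$ is in $L_{2,\loc}$ and satisfies \eqref{div}. In addition, $|b(t,x)|\le c(t)+h(t,x)$, where $h$ is integrable over $[-T,T]\times\bR^d$ for each $T$.
\end{assumption}

The last condition only restricts the growth of $b$. After enlarging $c$, it holds automatically for $b\in L_2(\bR^{d+1})$ and for $b\in L_{p,q}$. In the latter case $a(t)=\|b(t,\cdot)\|_{L_p}$ is in $L_q(\bR)$, and $|b|\le a+|b|^pa^{1-p}$. The former case is similar.

\begin{theorem}\label{L2}
For every $t_0$ and almost every $x$, equation \eqref{sde} has a strong solution with finite energy. Any solution with finite energy coincides a.s. with the strong solution built from its Wiener process.
\end{theorem}

\begin{theorem}\label{main}
Let $b\in L_{p,q}$ satisfy \eqref{div}. Say that \eqref{sde} is well posed at $(t_0,x)$ if it has a strong solution and every solution coincides a.s. with the strong solution built from its Wiener process. Then:

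{\rm(i)} for every $t_0$, the equation is well posed at $(t_0,x)$ for almost every $x$;

{\rm(ii)} it is well posed at every point outside the set $S$, whose parabolic Hausdorff dimension is at most $\max(1,p/q)$.

In particular, if $b\in L_{d+1}$, then for each $t_0$ the exceptional $x$ form a set of Hausdorff dimension at most one.
\end{theorem}

Both theorems rest on the next lemma.

\begin{lemma}\label{mart}
For every $t_0$ and almost every $x$ we have $E\cE_T=1$ for all $T$.
\end{lemma}

\begin{proof}
Let $\xi$ be a standard Gaussian vector independent of $w$, and use $\xi$ in place of $x$. Since $E\cE_T$ is at most one and decreases in $T$ for each starting point, it suffices to prove that $E\cE_T=1$ for this random start and a fixed $T$.

Let $b_j$ be the standard mollifications of $b$ in $(t,x)$, and let $\cE^j_T$ be the corresponding exponentials. On $[0,T]\times\bR^d$ each $b_j$ is bounded together with its derivatives, so $E\cE^j_T=1$. The process $y_t=\xi+w_t$ has a bounded density, and $b_j\to b$ in $L_{2,\loc}$. Hence $\cE^j_T\to\cE_T$ in probability. It remains to prove uniform integrability.

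Under $P^j=\cE^j_TP$ we have $dy_t=b_j(t,y_t)\,dt+dw^j_t$, where $w^j$ is a Wiener process. The flow of this equation has Jacobian
$$
\exp\int_0^t\Div b_j(s,y_s)\,ds\ge\exp\Big(-\int_{-1}^{T+1}c(s)\,ds\Big).
$$
So, under $P^j$, the density of $y_t$ is bounded uniformly in $j$ and $t\le T$. It follows that
$$
E^j\int_0^T|b_j(t,y_t)|\,dt\le N,\qquad
E^j\int_0^T|b_j(t,y_t)|^2\one_{|y_t|<R}\,dt\le N(R),
$$
with constants independent of $j$. By the first bound, the laws of $\sup_{t\le T}|y_t|$ under $P^j$ are tight. By the second, so are the laws of $\int_0^T|b_j(t,y_t)|^2dt$. Consequently, so are those of
$$
\ln\cE^j_T=\int_0^Tb_j(t,y_t)\,dw^j_t+\frac12\int_0^T|b_j(t,y_t)|^2dt.
$$
Thus $E\cE^j_T\one_{\cE^j_T>M}=P^j(\cE^j_T>M)\to0$ as $M\to\infty$, uniformly in $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
By Lemma \ref{mart} and Girsanov's theorem, a solution with finite energy exists for almost every $x$. By Lemma \ref{law}, all such solutions have the same law. Since $w_\cdot$ is a function of $x_\cdot$, they also have the same joint law $P_x$ of $(x_\cdot,w_\cdot)$. Formula \eqref{girs} shows that $P_x$ is measurable in $x$.

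Let $\xi$ be as in the previous proof. Given $(\xi,w)$, sample $x'$ and $x''$ independently from the conditional law of the path given $w$ under $P_\xi$. By Theorem \ref{yw}, these are two solutions with finite energy, starting at $\xi$, with the common Wiener process $w$.

Extend both to $[-1,0]$ by the same Brownian bridge from $0$ to $\xi$, built from independent noise. As $\xi$ is standard Gaussian, this piece is a Wiener process. We obtain two solutions of finite energy with the drift $b\one_{t>0}$ and the starting point $(-1,0)$. Condition \eqref{start} holds trivially at that point. By Theorem \ref{path}, $x'=x''$ a.s.

Hence, for almost every $x$, under $P_x$ the path is a nonanticipating function of $w$. Since every solution with finite energy has the joint law $P_x$, it is this same function of its Wiener process.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Take $x$ for which the conclusions of Theorem \ref{jump}(ii), Lemma \ref{mart}, and Theorem \ref{L2} hold. For any solution, \eqref{girs} gives $P(\zeta>T)=E\cE_T=1$. Thus every solution has finite energy, and Theorem \ref{L2} applies to it.

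(ii) Let $(0,x)$ be regular and $0<\delta<T$. The law of $x+w_\delta$ is absolutely continuous. By the Markov property of $w$ and Lemma \ref{mart} with $t_0=\delta$, we have $E\cE_T=E\cE_\delta$. Since $\cE_\delta\to1$ as $\delta\downarrow0$, Fatou's lemma shows that $E\cE_T=1$.

A solution therefore exists by Girsanov's theorem. By Theorem \ref{local} and \eqref{girs}, every solution has $\zeta=\infty$, and pathwise uniqueness holds. Theorem \ref{yw} finishes the proof.
\end{proof}

\begin{remark}
Any Leray--Hopf solution of the Navier--Stokes equations in $\bR^3$ belongs to $L_{6,2}$, and $(p,q)=(6,2)$ satisfies \eqref{pq}. So Theorem \ref{main}(i) contains the almost everywhere pathwise uniqueness of stochastic Lagrangian trajectories proved in \cite{Ga}. It uses only the integrability and the incompressibility of the velocity field.
\end{remark}

\section{Examples}\label{sec5}

Both examples have $b\in L_{d+1}$. We write $\psi(t)=t^\gamma$ with $0<\gamma<1/2$, and $e_1,\dots,e_d$ for the standard basis. On time intervals where the drift is bounded, solutions are continued by Veretennikov's theorem \cite{Ve}.

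\begin{example}\label{ex1}
\emph{There is a divergence-free $b\in L_{d+1}$ such that, for $t_0=0$, weak uniqueness fails on a set of $x$ of Hausdorff dimension one.}

Let $C\subset[0,1]$ be the symmetric Cantor set with ratio $\theta<1/2$. Its dimension is $\alpha=\ln2/\ln(1/\theta)<1$. For small $t>0$ take the largest $n$ with $(1-2\theta)\theta^n\ge4\psi(t)$. The intervals of generation $n$ have length at most $N\psi(t)$ and mutual distances at least $4\psi(t)$. Their number is at most $N\psi^{-\alpha}(t)$.

Define a continuous function $g(t,\cdot)$ on $\bR$ as follows. On the $\psi(t)/2$-neighborhood of each of these intervals, $g(t,y)$ is $y$ minus the center of the interval. Outside their $\psi(t)$-neighborhoods it vanishes, and in between it is linear. Then $|g|\le N\psi$ and $|\partial_yg|\le N$.

Write $x'=(x^1,x^3,\dots,x^d)$. Take $\chi\in C_0^\infty(\bR^{d-1})$ equal to $\pm1$ on the ball of radius $1/2$ about $\pm e_1$. For small $T$ put
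$$
U=\psi'(t)\chi\big(x'/\psi(t)\big)g(t,x^2),\qquad b=(D_2U,-D_1U,0,\dots,0)\one_{0<t<T}.
$$
Then $\Div b=0$ and $|b|\le N\psi'$. The support of $b(t,\cdot)$ has measure at most $N\psi^{d-\alpha}(t)$. Hence $b\in L_{d+1}$ if $\gamma>d/(2d+1-\alpha)$. This is compatible with $\gamma<1/2$ because $\alpha<1$.

For $x\in Ce_2$ and $0<t<T$, we have $b(t,\cdot)=\pm\psi'(t)e_1$ within distance $\psi(t)/2$ of $x\pm\psi(t)e_1$. Since $|w_t|=o(\psi(t))$ as $t\downarrow0$, both processes
$$
x\pm\psi(t)e_1+w_t
$$
solve \eqref{sde} up to a positive stopping time. They can be continued for all times. Their laws differ, because $(x_t-x)/\psi(t)\to\pm e_1$ as $t\downarrow0$.

Finally, add up translates of such drifts with disjoint supports and $\alpha_j\uparrow1$. Choose $T_j\downarrow0$ so fast that the norms are summable. The sum has the required property.
\end{example}

The construction also works with $C=\{0\}$ and $\alpha=0$. We denote the resulting drift by $b_0$. It vanishes for $|x|>N\psi(t)$.

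\begin{example}
\emph{There is $b\in L_{d+1}$ such that, for $t_0=0$, weak uniqueness fails for every $x$.}

Take $d/(2d+1)<\gamma<1/2$. For $0<t<1$ set
$$
b^i(t,x)=-\psi'(1-t)\operatorname{sign}x^i\quad\text{if }\max_j|x^j|<\psi(1-t),
$$
and $b(t,x)=0$ otherwise. For $t\ge1$ set $b(t,x)=b_0(t-1,x)$, and let $b=0$ for $t\le0$. Then $b\in L_{d+1}$. There is a solution on $[0,1)$, and it extends continuously to $t=1$ because $\psi'$ is integrable. We claim that $P(x_1=0)>0$.

Consider the event on which
$$
\max_j|x^j_{t_*}|<\tfrac12\psi(1-t_*),\qquad
|w_t-w_s|\le\tfrac14\psi(t-s)\quad\text{for }t_*\le s<t\le1.
$$
For $t_*$ close to $1$ it has positive probability. Indeed, the two conditions are independent, the law of $x_{t_*}$ is equivalent to Lebesgue measure, and $\gamma<1/2$.

On this event, suppose that $t\in(t_*,1)$ is the first time after $t_*$ at which the process reaches the boundary of the shrinking cube, say $x^i_t=\psi(1-t)$. Let $s$ be the last time before $t$ at which $x^i_s=\psi(1-s)/2$. Then
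$$
x^i_t\le\tfrac12\psi(1-s)-\big(\psi(1-s)-\psi(1-t)\big)+\tfrac14\psi(t-s)<\psi(1-t),
$$
which is a contradiction. So the process stays in the cube, and $x_1=0$.

On $\{x_1=0\}$ we may continue with either of the two solutions from Example \ref{ex1}. On $\{x_1\ne0\}$ the drift vanishes along the path for a positive time and is bounded afterwards, so the solution can be continued there as well. This gives two solutions with different laws.
\end{example}

\section{Appendix}\label{app}

This section states the known results used above.

\begin{theorem}[Krylov {\cite[Section 4]{Kr20}}]\label{kry}
Let $y_t=y_0+w_t+\int_0^tv_s\,ds$, where $v$ is progressively measurable and locally integrable in time. Let $\gamma$ be a stopping time. Then, for every Borel $f\ge0$,
$$
E\int_0^\gamma f(t,y_t)\,dt\le N(d,p)\Big[E\gamma+\Big(E\int_0^\gamma|v_t|\,dt\Big)^2\Big]^{d/(2p)}\|f\|.
$$
\end{theorem}

Its conditional version is obtained by passing to regular conditional distributions.

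\begin{lemma}\label{gir}
Let $y_t=x+w_t+\int_0^tv_s\,ds$, where $v$ is progressively measurable and $\int_0^T|v_s|^2ds\le k$. Then, for every Borel $F\ge0$ on $C([0,T],\bR^d)$,
$$
EF(y_\cdot)\le e^{k/2}\big(EF^2(x+w_\cdot)\big)^{1/2}.
$$
\end{lemma}

This is Girsanov's theorem combined with the Cauchy--Schwarz inequality. Indeed, the second moment of $dP/d\tilde P$ under the Girsanov measure $\tilde P$ is at most $e^k$.

\begin{lemma}[see \cite{LyZ,FPS}]\label{rev}
The process
$$
\hat w_s=w_{T-s}-w_T+\int_0^s\frac{w_{T-u}}{T-u}\,du,\qquad s\le T,
$$
is a Wiener process relative to the filtration generated by $w_{T-s}$. For $g\in C_0^\infty((0,T)\times\bR^d)$ and $t\le T$,
\begin{align*}
\int_0^tD_jg(s,w_s)\,ds={}&-\int_0^tg(s,w_s)\,dw^j_s-\int_{T-t}^Tg(T-s,w_{T-s})\,d\hat w^j_s\\
&+\int_0^tg(s,w_s)\frac{w^j_s}s\,ds.
\end{align*}
\end{lemma}

The left side is the quadratic covariation of $g(s,w_s)$ and $w^j_s$. The formula expresses it as the difference of a backward and a forward integral.

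\begin{theorem}[Yamada--Watanabe; see {\cite[proof of Theorem IV.1.1]{IW}}]\label{yw}
Take two solutions with the same initial law. Given a pair $(x_0,w)$, sample two paths independently from their respective conditional laws. The resulting processes are solutions with a common filtration and the Wiener process $w$, and each has its original joint law with $w$. If they coincide a.s., then both original solutions are the same nonanticipating function of $(x_0,w)$.
\end{theorem}

\end{document}
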